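\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\Cons}{\mathsf{Cons}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\vphi}{\varphi}

\title{Continuous Positional Payoffs via Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why is a continuous prefix-monotone payoff positionally determined? Kozachinskiy proved that it is, and that no other continuous payoff is. We give a short and self-contained proof of his theorem.

We regard the value of a move as a function of the word read before that move. Prefix-monotonicity makes these functions pointwise comparable, so every node has a move which is best after all histories at once. The proof uses no auxiliary payoff, no induction on the graph, no fixed point theorem and no compactness. It applies unchanged to infinite graphs with finite out-degrees.
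\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Two players, Max and Min, move a token forever along the edges of a finite directed graph. The owner of the current node selects the next edge. Edges carry letters from a finite set $A$, so a play spells an infinite word, and a \emph{payoff} $\vphi\colon A^\omega\to\mathbb{R}$ tells how much Min pays Max for this word. A strategy is \emph{positional} if its choices depend on the current node alone. A payoff is \emph{positionally determined} if, in every graph, the players have a pair of positional strategies that is an equilibrium from all starting nodes.

The study of such payoffs goes back to Shapley's discounted games~\cite{Sha53}. Gimbert and Zielonka found a general sufficient condition for positional determinacy~\cite{GZ04}, and then an exact but more technical one~\cite{GZ05}. For \emph{continuous} payoffs, a class which contains the discounted ones, Kozachinskiy~\cite{Koz23} obtained a very simple criterion. Such a payoff is positionally determined if and only if it is \emph{prefix-monotone}: replacing one common prefix of two infinite words by another never reverses a strict inequality between their payoffs.

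The necessity of this condition is easy. For its sufficiency, three proofs are given in~\cite{Koz23}. All of them replace $\vphi$ by the auxiliary payoff $\gamma\mapsto\sum_{w\in A^*}(|A|+1)^{-|w|}\vphi(w\gamma)$, whose properties have to be established first. The shortest proof then checks the three hypotheses of the theorem of~\cite{GZ04}, which in turn rests on an induction over the edges of the graph. The other two solve a system of Bellman equations, one by constructing a metric for a contraction argument, the other by strategy improvement.

\medskip

We show that these tools can all be dispensed with. For an edge $e$ and a finite word $w$, let $F_e(w)$ be the supremum of what Max can guarantee if $w$ has been read and $e$ is played next. The proof has three steps.
\begin{itemize}
\item \emph{Any two functions $F_e$ are pointwise comparable.} Prefix-monotonicity says just this about the functions $w\mapsto\vphi(w\alpha)$, and comparability survives taking infima and suprema.
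\item \emph{The value of a node is that of its best edge.} By the first step, the best edge can be chosen independently of $w$. This defines two positional strategies.
\item \emph{These strategies form an equilibrium.} Neither lets the value get worse for its owner, and by continuity the value tends to the payoff of the play.
\end{itemize}
The argument is carried out in Section~\ref{sec:chain}. Section~\ref{sec:results} states the theorem and proves its easy direction. No outside result is used in either section.

Our contribution is the first step, together with the observation that it suffices. The other two steps are standard dynamic programming. The optimality of value-preserving play goes back at least to Dubins and Savage~\cite{DS65}, and a similar verification appears in~\cite[Section~5]{Koz23}. The comparison of infinite words under all prefixes at once is used for an algorithmic purpose in~\cite[Section~8]{Koz23}. A related condition on sets of words is one of the hypotheses in~\cite{GZ05}.

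The closest earlier argument we know is due to Colcombet, Fijalkow and Horn~\cite{CFH24}. They show that a closed winning condition $W\subseteq A^\omega$ admits positional winning strategies on graphs with finite out-degrees exactly when its quotients $\{\alpha\mid w\alpha\in W\}$ are linearly ordered by inclusion. They, too, select an edge which is good after many histories at once. Applied to $W=\{\alpha\mid\vphi(\alpha)\ge r\}$, their result gives a strategy that depends on the threshold $r$ and on the starting node, whereas Kozachinskiy's theorem asks for a single strategy. Our proof can be seen as a quantitative counterpart of theirs, in which we order the edges instead of the quotients. For graphs with infinite out-degrees, see Ohlmann's universal graphs~\cite{Ohl23} and their application to closed conditions by Casares and Ohlmann~\cite{CO24}.

\section{Preliminaries}
\label{sec:prelim}

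The definitions in this section agree with those of~\cite{Koz23}.

\subsection{Notation}
Throughout, $A$ is a finite non-empty set. We write $A^*$ and $A^\omega$ for the sets of finite and infinite words over $A$, and $\epsilon$ for the empty word. The set of infinite words beginning with $w\in A^*$ is denoted by $wA^\omega$.

Functions from $A^*$ to $\mathbb{R}$ are ordered pointwise: $f\le g$ means that $f(w)\le g(w)$ for all $w\in A^*$. Their infima and suprema are also taken pointwise. A set of functions is a \emph{chain} if any two of its members are comparable.

\subsection{Games on graphs}
A \emph{game graph} consists of a finite set of nodes $V=V_\Max\sqcup V_\Min$ and a set of edges $E\subseteq V\times A\times V$. An edge $(s,a,t)$ leads from $s$ to $t$ and has label $a$. The set $E_s$ of edges leaving $s$ must be non-empty for every $s\in V$. A \emph{path} is a finite or infinite sequence of edges, each starting where the previous one ends. There is also a path of length $0$ at each node. The word spelled by a path $P$ is denoted by $\lab(P)$.

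A \emph{strategy} $\sigma$ of Max assigns an edge $\sigma(p)\in E_s$ to each finite path $p$ that ends in a node $s\in V_\Max$. It is \emph{positional} if this edge depends only on $s$. We let $\Cons(s,\sigma)$ be the set of infinite paths from $s$ in which every finite prefix $p$ ending in $V_\Max$ is followed by $\sigma(p)$. The same definitions apply to strategies $\tau$ of Min, with $V_\Min$ in place of $V_\Max$.

A \emph{payoff} is a bounded function $\vphi\colon A^\omega\to\mathbb{R}$. The \emph{values} of $\sigma$ and $\tau$ at a node $s$ are
\[
\Val[\sigma](s)=\inf_{P\in\Cons(s,\sigma)}\vphi(\lab(P)),\qquad
\Val[\tau](s)=\sup_{P\in\Cons(s,\tau)}\vphi(\lab(P)).
\]
Playing $\sigma$ against $\tau$ from $s$ produces a path in $\Cons(s,\sigma)\cap\Cons(s,\tau)$. Hence we always have
\begin{equation}
\label{eq:weak}
\Val[\sigma](s)\le\Val[\tau](s).
\end{equation}
The pair $(\sigma,\tau)$ is an \emph{equilibrium} if \eqref{eq:weak} is an equality for every $s\in V$. The payoff $\vphi$ is \emph{positionally determined} if every game graph has an equilibrium in which both strategies are positional.

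\subsection{Continuous payoffs}
We give $A^\omega$ the product topology, with $A$ discrete. The sets $a_1\ldots a_nA^\omega$ form a decreasing base of neighborhoods of the word $a_1a_2\ldots$. So $\vphi$ is \emph{continuous} if and only if, for all $a_1a_2\ldots\in A^\omega$,
\begin{equation}
\label{eq:cont}
\lim_{n\to\infty}\ \inf\vphi(a_1\ldots a_nA^\omega)\;=\;\vphi(a_1a_2\ldots)\;=\;\lim_{n\to\infty}\ \sup\vphi(a_1\ldots a_nA^\omega).
\end{equation}

\section{The Theorem and its \texorpdfstring{``Only If''}{Only If} Part}
\label{sec:results}

\begin{defi}
A payoff $\vphi$ is \textbf{prefix-monotone} if no $u,v\in A^*$ and $\alpha,\beta\in A^\omega$ satisfy
\begin{equation}
\label{eq:violate}
\vphi(u\alpha)>\vphi(u\beta)\quad\text{and}\quad\vphi(v\alpha)<\vphi(v\beta).
\end{equation}
\end{defi}

\begin{thm}[Kozachinskiy~\cite{Koz23}]
\label{thm:main}
A continuous payoff $\vphi\colon A^\omega\to\mathbb{R}$ is positionally determined if and only if it is prefix-monotone.
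\end{thm}

For the ``only if'' part we follow the construction of~\cite[Section~3]{Koz23}.

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:violate} holds, and fix a letter $c\in A$. By continuity, both inequalities persist if we replace all letters of $\alpha$ and $\beta$ beyond a sufficiently late position by $c$. So we may assume that $\alpha=xc^\omega$ and $\beta=yc^\omega$ for non-empty finite words $x,y$. Consider the game graph of Figure~\ref{fig:gadget}, in which Max owns every node.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[nd/.style={draw,circle,minimum size=7mm,inner sep=0pt},tr/.style={->,thick}]
\node[nd] (s) at (0,0.7) {$s$};
\node[nd] (t) at (0,-0.7) {$t$};
\node[nd] (z) at (2.2,0) {$z$};
\node[nd] (o) at (5,0) {};
\draw[tr] (s) -- node[above] {$u$} (z);
\draw[tr] (t) -- node[below] {$v$} (z);
\draw[tr] (z) to[bend left=30] node[above] {$x$} (o);
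\draw[tr] (z) to[bend right=30] node[below] {$y$} (o);
\path[tr] (o) edge[loop right] node {$c$} (o);
\end{tikzpicture}
\caption{Each arrow is a path spelling the indicated word, with its own inner nodes. If $u$ is empty then $s=z$, and if $v$ is empty then $t=z$.}
\label{fig:gadget}
\end{figure}

The unique strategy of Min has value $\vphi(u\alpha)$ at $s$ and value $\vphi(v\beta)$ at $t$. A positional strategy of Max commits to $x$ or to $y$ at $z$. In the first case its value at $t$ is $\vphi(v\alpha)<\vphi(v\beta)$. In the second case its value at $s$ is $\vphi(u\beta)<\vphi(u\alpha)$. Neither case gives an equilibrium.
\end{proof}

\section{Chain Argument}
\label{sec:chain}

For $\alpha\in A^\omega$, define $\vphi_\alpha\colon A^*\to\mathbb{R}$ by $\vphi_\alpha(w)=\vphi(w\alpha)$. Words $u,v$ as in \eqref{eq:violate} exist exactly when $\vphi_\alpha$ and $\vphi_\beta$ are incomparable. Thus, \emph{$\vphi$ is prefix-monotone if and only if the functions $\vphi_\alpha$ form a chain}. We need one elementary fact about chains.

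\begin{lem}
\label{lem:chain}
Let $\mathcal{C}$ be a uniformly bounded chain of functions. Then the infima of the non-empty subsets of $\mathcal{C}$ form a chain, and so do the suprema.
\end{lem}
\begin{proof}
Take non-empty $X,Y\subseteq\mathcal{C}$. If some $f\in X$ satisfies $f\le g$ for all $g\in Y$, then $\inf X\le\inf Y$. Otherwise, as $\mathcal{C}$ is a chain, every $f\in X$ satisfies $f\ge g$ for some $g\in Y$, and then $\inf X\ge\inf Y$. For suprema, reverse the order.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:main}]
Let $\vphi$ be continuous and prefix-monotone, and fix a game graph. For a node $s$, an edge $e=(s,a,t)$ and a word $w\in A^*$, set
\[
F_s(w)=\sup_{\sigma}\ \inf_{P\in\Cons(s,\sigma)}\vphi\big(w\,\lab(P)\big),\qquad F_e(w)=F_t(wa),
\]
where $\sigma$ ranges over all strategies of Max.

\medskip
\textbf{Step 1: the functions $F_e$, $e\in E$, form a chain.} For $e=(s,a,t)$ we have
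\[
F_e=\sup_{\sigma}\ \inf_{P\in\Cons(t,\sigma)}\vphi_{a\,\lab(P)}.
\]
So it suffices to apply Lemma~\ref{lem:chain} twice: to the chain $\{\vphi_\alpha\mid\alpha\in A^\omega\}$, and then to the resulting chain of infima.

\medskip
\textbf{Step 2: choosing the strategies.} For every $w\in A^*$ we have the usual recursion
\begin{equation}
\label{eq:rec}
F_s(w)=\max_{e\in E_s}F_e(w)\quad\text{if }s\in V_\Max,\qquad
F_s(w)=\min_{e\in E_s}F_e(w)\quad\text{if }s\in V_\Min.
\end{equation}
Indeed, $F_e(w)$ is the supremum of what Max can guarantee, over all his ways of continuing after the first edge $e$. If $s\in V_\Max$, a strategy from $s$ amounts to one edge $e\in E_s$ and a continuation after it, which gives the first formula. If $s\in V_\Min$, it amounts to one continuation for each $e\in E_s$, and it guarantees the minimum of what these guarantee. The continuations can be chosen independently, each guaranteeing an amount arbitrarily close to its $F_e(w)$. This gives the second formula.

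By Step 1, each $\{F_e\mid e\in E_s\}$ is a finite non-empty chain. For $s\in V_\Max$, let $\sigma^*(s)$ be an edge $e\in E_s$ with the greatest function $F_e$. For $s\in V_\Min$, let $\tau^*(s)$ be an edge $e\in E_s$ with the least function $F_e$. The positional strategies $\sigma^*$ and $\tau^*$ attain the maxima and the minima in \eqref{eq:rec} for all $w$ simultaneously.

\medskip
\textbf{Step 3: $(\sigma^*,\tau^*)$ is an equilibrium.} Take any node $s_0$ and any path
\[
(s_0,a_1,s_1)(s_1,a_2,s_2)\ldots\in\Cons(s_0,\sigma^*).
\]
By \eqref{eq:rec}, we have $F_{s_{i-1}}(w)\le F_{s_i}(wa_i)$ for all $i\ge1$ and $w\in A^*$: at a node of Min this holds for every edge, and at a node of Max the edge chosen by $\sigma^*$ gives equality. Therefore
\[
F_{s_0}(\epsilon)\le F_{s_1}(a_1)\le\dots\le F_{s_n}(a_1\ldots a_n)\le\sup\vphi(a_1\ldots a_nA^\omega),
\]
where the last inequality holds by the definition of $F_{s_n}$. By \eqref{eq:cont}, the right-hand side tends to $\vphi(a_1a_2\ldots)$. As the path was arbitrary, $F_{s_0}(\epsilon)\le\Val[\sigma^*](s_0)$.

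For a path in $\Cons(s_0,\tau^*)$, the recursion \eqref{eq:rec} gives in the same way
\[
F_{s_0}(\epsilon)\ge F_{s_1}(a_1)\ge\dots\ge F_{s_n}(a_1\ldots a_n)\ge\inf\vphi(a_1\ldots a_nA^\omega),
\]
and so $F_{s_0}(\epsilon)\ge\Val[\tau^*](s_0)$ by \eqref{eq:cont}. In view of \eqref{eq:weak}, we conclude that $\Val[\sigma^*](s_0)=\Val[\tau^*](s_0)$ for every node $s_0$.
\end{proof}

\section{Discussion}
\label{sec:disc}

Each hypothesis has one role in Section~\ref{sec:chain}. Prefix-monotonicity orders the edges, the finiteness of $E_s$ provides a best edge, and continuity passes from finite prefixes to the whole play. The finiteness of $A$ and of $V$ is not otherwise used. Hence a bounded continuous prefix-monotone payoff, over any set of labels, has a positional equilibrium in every graph with finite out-degrees. The restriction on out-degrees cannot be dropped. For the payoff $\sum_{n\ge1}2^{-n}a_n$ over $\{0,1\}$, Max has no optimal choice among infinitely many paths spelling $1^k0^\omega$, $k\ge1$.

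The proof also treats the two players separately. The inequality $\Val[\sigma^*](s)\ge F_s(\epsilon)=\sup_\sigma\Val[\sigma](s)$ uses only the right-hand equality in \eqref{eq:cont}, that is, upper semicontinuity. So every upper semicontinuous prefix-monotone payoff gives Max a positional strategy that is optimal from all nodes. For the indicator function of a closed set, prefix-monotonicity means that the quotients are linearly ordered, and we recover the sufficiency part of the criterion of~\cite{CFH24} quoted in the introduction.

Finally, the longer proofs in~\cite{Koz23} have by-products that ours does not supply. The fixed point proof yields a description of all continuous positionally determined payoffs in terms of contracting maps, and the strategy improvement proof yields a randomized subexponential algorithm.

\end{document}
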